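\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Strong Convergence of Wong--Zakai
Approximations of Reflected SDEs in a General Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of T.~Zhang's theorem that the
Wong--Zakai approximations of a reflected SDE in a general bounded domain
converge in every $L^p$, uniformly on bounded time intervals. It\^o's
formula is applied once, to a logarithmic distance between the solution
and a corrected approximation. No estimate of the boundary local times
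is needed.
\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a bounded domain and $W$ an $m$-dimensional Brownian
motion. We study the reflected Stratonovich equation
\begin{equation}\label{sde}
dX(t)=\sigma(X(t))\circ dW(t)+b(X(t))\,dt+dL(t),\qquad X(0)=x_0,
\end{equation}
in which the process $L$ acts only at the boundary and keeps $X$ in
$\bar D$. Such equations were solved by Tanaka \cite{T} for convex domains,
and by Lions and Sznitman \cite{LS} and Saisho \cite{S} without convexity.
Replacing $W$ by a dyadic polygonal approximation $W^n$ gives the reflected
ordinary differential equation
\begin{equation}\label{ode}
dX^n(t)=\sigma(X^n(t))\dot W^n(t)\,dt+b(X^n(t))\,dt+dL^n(t),
\qquad X^n(0)=x_0 .
\end{equation}

The convergence of $X^n$ to $X$ was studied by Doss and Priouret \cite{DP}
for smooth domains and by Pettersson \cite{P} for convex ones. For the
domains of \cite{LS}, Evans and Stroock \cite{ES} obtained convergence in
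law. Strong convergence is due to Zhang \cite{Z} and, independently, to
Aida and Sasaki \cite{AS}, who also give a rate. Wider classes of domains,
driving processes and approximations are treated in \cite{A,Sl,W}. The
proofs in \cite{ES,Z,AS,Sl,W} pass through moment or tightness estimates
for the approximations, and through bounds on the total variation of their
reflection terms. In \cite{Z} these are followed by a term-by-term
expansion of the integrals against $dW^n$.

Our aim is to prove the theorem of \cite{Z}, under its original hypotheses,
without these steps. We compare $X$ with the corrected process
$X^n+\sigma(X^n)(W-W^n)$, which is driven by $W$ itself. The comparison is
made with a function that reflection decreases at a \emph{strictly}
positive rate. This margin absorbs all the boundary errors created by the
correction, so the local times are discarded because of their sign. Only
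one error term is left, and it averages to zero.

The ingredients have known sources. The correction is the integration by
parts used in Wong--Zakai theory without reflection; see
\cite{IW,KP,GS}. The use of the function $\phi$ of (D.2) below to
compensate for non-convexity is due to \cite{LS}: our test function is a
regularized logarithm of their weighted square distance, which is also the
tool of \cite{ES,Z,AS}. The function $\log(1+|z|^2/\eps^2)$ is borrowed from
the stability theory of flows, as in Crippa and De Lellis \cite{CD}.
Making a boundary inequality strict is a standard device for viscosity
solutions of Neumann problems \cite{CIL}. What we add is the observation
that, used together, they make the a priori estimates unnecessary. We do
not address rates of convergence or the extensions mentioned above.

Section 2 lists the assumptions and states the theorem. Section 3 contains
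the proof.

\section{Framework and the main result}

To each $x\in\partial D$ is attached a nonempty set $\nu(x)$ of unit
vectors, the directions of reflection at $x$. We assume:
\begin{itemize}
\item[\bf D.1] For some $C_0\ge0$,
$$(x-y)\cdot\nu\le C_0|x-y|^2
\qquad(x\in\partial D,\ y\in D,\ \nu\in\nu(x)).$$
\item[\bf D.2] For some $\phi\in C^2(\R^d;\R)$ and $\alpha>0$,
$$\nabla\phi(x)\cdot\nu\ge\alpha\qquad(x\in\partial D,\ \nu\in\nu(x)).$$
\end{itemize}
By continuity, (D.1) also holds for $y\in\bar D$. The covering condition
(D.3), which is imposed in addition in \cite{Z}, will not be used.

Let $W$ be an $(\mathcal F_t)$-Brownian motion on a complete filtered
probability space, and let $x_0\in\bar D$. The drift $b:\bar D\to\R^d$ is
Lipschitz. The matrix $\sigma$ belongs to $C^1(\bar D;\R^d\otimes\R^m)$,
that is, it is the restriction of a $C^1$ map, and its derivative is
Lipschitz on $\bar D$. Write $\sigma_i$ for the $i$th column of $\sigma$
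and $\sigma_i'$ for its Jacobian matrix. The It\^o drift of \eqref{sde} is
$$a=b+\frac12\sum_{i=1}^m\sigma_i'\sigma_i .$$
The functions $\sigma$, $b$, $a$ and $\sigma_i'\sigma_j$ are bounded and
Lipschitz on $\bar D$.

Put $h=2^{-n}$. For $s\in[kh,(k+1)h)$, $k=0,1,\dots$, let
$s_n^-=((k-1)h)\vee0$ and, as in \cite{Z},
\begin{equation}\label{Wn}
W^n(s)=W(s_n^-)+\frac{s-kh}{h}\,\bigl(W(kh)-W(s_n^-)\bigr).
\end{equation}
This interpolation is delayed by one step, which makes it adapted. The
undelayed interpolation of \cite{ES} is covered by Remark~\ref{rem}.

\begin{definition}
A solution of \eqref{sde} is a continuous adapted pair $(X,L)$ with values
in $\bar D\times\R^d$, where $L$ has locally finite total variation $|L|$,
such that almost surely
$$X(t)=x_0+\int_0^t\sigma(X(s))\,dW(s)+\int_0^ta(X(s))\,ds+L(t),
\qquad t\ge0,$$
and, for $d|L|$-almost every $t$,
$$X(t)\in\partial D\quad\text{and}\quad\frac{dL}{d|L|}(t)\in\nu(X(t)).$$
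A solution $(X^n,L^n)$ of \eqref{ode} is defined in the same way, using the
integrated form of \eqref{ode}.
\end{definition}

For existence and uniqueness we refer to \cite{LS,S,ES}. The proof below
uses nothing about the solutions beyond their definition. The following is
Theorem 2.2 of \cite{Z}.

\begin{theorem}\label{main}
Let $X$ solve \eqref{sde} and let $X^n$ solve \eqref{ode}. Then, for all
$p>0$ and $T>0$,
$$\lim_{n\to\infty}E\Bigl[\sup_{0\le t\le T}|X^n(t)-X(t)|^p\Bigr]=0 .$$
\end{theorem}

\section{The proof of the main result}

Because $D$ is bounded, it is enough to show that
\begin{equation}\label{goal}
\sup_{t\le T}|X^n(t)-X(t)|\longrightarrow0\quad\text{in probability}.
\end{equation}
We may take $T$ to be an integer. After multiplying $\phi$ by a cut-off
function equal to $1$ near $\bar D$, we may also assume that $\phi$ has
compact support. The letter $C$ denotes deterministic constants that depend
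only on $T$ and the data of Section 2. They never depend on $n$ or on the
parameters $\eps,\delta,\kappa$ below.

For $0<\eps\le1$ and $x,y,z\in\R^d$, set
$$\psi(z)=\log\Bigl(1+\frac{|z|^2}{\eps^2}\Bigr),\qquad
f(x,y)=\psi(x-y)-r\phi(x)-r\phi(y),$$
where $r=(2C_0+1)/\alpha$. From $\nabla\psi(z)=2z/(\eps^2+|z|^2)$ we get
\begin{equation}\label{der}
|\nabla\psi(z)|\le\frac{C}{\eps+|z|},\quad
|\psi''(z)|\le\frac{C}{(\eps+|z|)^2},\quad
|\nabla f|\le\frac C\eps,\quad |f''|\le\frac C{\eps^2}.
\end{equation}
For $x\in\partial D$, $y\in\bar D$ and $\nu\in\nu(x)$, conditions (D.1) and
(D.2) give
\begin{equation}\label{bdry}
\nabla_xf(x,y)\cdot\nu\le\frac{2C_0|x-y|^2}{\eps^2+|x-y|^2}-r\alpha\le-1 .
\end{equation}
Since $f$ is symmetric, \eqref{bdry} also holds with the roles of the two
variables exchanged.

We begin with a pathwise bound, to be used only over two mesh intervals.
Bounds of this kind are known (see \cite{ES,AS}), but \eqref{bdry} gives a
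quick proof.

\begin{lemma}\label{inc}
For $0\le s<t$,
$$|X^n(t)-X^n(s)|\le C\int_s^t(1+|\dot W^n(u)|)\,du .$$
\end{lemma}

\begin{proof}
Fix a path and call the integral $\eps$. If $\eps>1$, the claim holds
because $D$ is bounded. Otherwise take $f$ with this value of $\eps$, and
apply the chain rule to $u\mapsto f(X^n(u),X^n(s))$ on $[s,t]$. The
integral against $dL^n$ is nonpositive by \eqref{bdry}. Hence, by
\eqref{der},
$$\psi(X^n(t)-X^n(s))\le2r\|\phi\|_\infty
+\frac C\eps\int_s^t(1+|\dot W^n(u)|)\,du\le C .$$
By the definition of $\psi$, this gives $|X^n(t)-X^n(s)|\le C\eps$.
\end{proof}

From now on $\eps\in(0,1]$ is deterministic. Omitting the index $n$ from
auxiliary processes, define
$$U=W-W^n,\qquad Y=X^n+\sigma(X^n)U,\qquad Z=X-Y,$$
$$B=\sum_{i=1}^mU_i\,\sigma_i'(X^n),\qquad
q_{ij}=U_i\dot W^n_j-\tfrac12\delta_{ij}\quad(1\le i,j\le m).$$
Let $w_n=\sup\{|W(u)-W(v)|:u,v\in[0,T],\ |u-v|\le2h\}$. Then $w_n\to0$
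almost surely, and on $[0,T]$
\begin{equation}\label{small}
|U|\le w_n,\qquad |Y-X^n|+|B|\le C|U| .
\end{equation}
As $X^n$ is continuous and of finite variation, the product rule gives
$dY=dX^n+\sigma(X^n)\,dU+B\,dX^n$. Substitute \eqref{ode}. The two terms
$\pm\sigma(X^n)\dot W^ndt$ cancel, and
$B\sigma(X^n)\dot W^n=\sum_{i,j}(\sigma_i'\sigma_j)(X^n)U_i\dot W^n_j$.
Therefore
\begin{align*}
dY={}&\sigma(X^n)\,dW+\bigl[a(X^n)+Bb(X^n)\bigr]dt+(I+B)\,dL^n\\
&+\sum_{i,j}(\sigma_i'\sigma_j)(X^n)\,q_{ij}\,dt .
\end{align*}
The process $Y$ may leave $\bar D$, but $f$ is $C^2$ on all of $\R^{2d}$.
It\^o's formula yields
\begin{equation}\label{ito}
f(X(t),Y(t))=f(x_0,x_0)+M(t)+\int_0^tG\,ds+R(t)+\int_0^tH\cdot q\,ds .
\end{equation}
Here $H\cdot q=\sum_{i,j}H_{ij}q_{ij}$, $M(0)=R(0)=0$ and, with
$S=\sigma(X)-\sigma(X^n)$,
\begin{align*}
dM={}&\nabla_xf(X,Y)\cdot\sigma(X)\,dW
      +\nabla_yf(X,Y)\cdot\sigma(X^n)\,dW,\\
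dR={}&\nabla_xf(X,Y)\cdot dL+\nabla_yf(X,Y)\cdot(I+B)\,dL^n,\\
H_{ij}={}&\nabla_yf(X,Y)\cdot(\sigma_i'\sigma_j)(X^n),\\
G={}&\nabla\psi(Z)\cdot\bigl[a(X)-a(X^n)-Bb(X^n)\bigr]
      +\tfrac12\tr\bigl[\psi''(Z)SS^*\bigr]\\
&-r\nabla\phi(X)\cdot a(X)-r\nabla\phi(Y)\cdot\bigl[a(X^n)+Bb(X^n)\bigr]\\
&-\tfrac r2\tr\bigl[\phi''(X)(\sigma\sigma^*)(X)
      +\phi''(Y)(\sigma\sigma^*)(X^n)\bigr].
\end{align*}
The integrand of $M$ is bounded, so $M$ is a martingale. The next two
lemmas deal with the other terms of \eqref{ito}.

\begin{lemma}\label{sign}
There is $\kappa\in(0,1]$, independent of $n$ and $\eps$, with the
following property. On any subinterval of $[0,T]$ on which
$|U|\le\kappa\eps^2$, we have $G\le C$ and $R$ is nonincreasing.
\end{lemma}

\begin{proof}
Suppose that $|U|\le\kappa\eps^2$ with $\kappa\le1$. By \eqref{small},
$|X-X^n|+|B|\le C(\eps+|Z|)$. Since $a$ and $\sigma$ are Lipschitz,
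$$|a(X)-a(X^n)-Bb(X^n)|+|S|\le C(\eps+|Z|).$$
By \eqref{der}, the two terms of $G$ involving $\psi$ are thus at most $C$.
In the terms involving $\phi$, every factor is bounded by $C$.

In the formula for $dR$, replace $Y$ by $X^n$ and $B$ by $0$. By
\eqref{bdry}, the resulting measure is at most $-(d|L|+d|L^n|)$. By
\eqref{der} and \eqref{small}, the replacement changes each of the two
integrands by at most $C\eps^{-2}|U|\le C\kappa$. Hence
$$dR\le(C\kappa-1)\,(d|L|+d|L^n|),$$
and it suffices to choose $\kappa$ with $C\kappa\le1$.
\end{proof}

\begin{lemma}\label{avg}
For fixed $\eps$ and any stopping times $\tau_n\le T$,
$$\lim_{n\to\infty}E\int_0^{\tau_n}H\cdot q\,ds=0 .$$
\end{lemma}

\begin{proof}
Let $s=(k+\theta)h$ with $k\ge1$ and $0\le\theta<1$, and put
$\xi=W(kh)-W((k-1)h)$. By \eqref{Wn},
$$\dot W^n(s)=\xi/h,\qquad U(s)=\bigl(W(s)-W(kh)\bigr)+(1-\theta)\xi .$$
So $q(s)$ is independent of $\mathcal F_{(k-1)h}$, and
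$$E|q(s)|^2\le C,\qquad E\,q_{ij}(s)=(\tfrac12-\theta)\,\delta_{ij}.$$
In particular $\int_{kh}^{(k+1)h}E\,q(s)\,ds=0$. On the first interval
$[0,h)$ we simply have $q=-\frac12I$.

The process $\hat H(s)=H(s)1_{\{s<\tau_n\}}$ is adapted and bounded by
$C/\eps$. On $[kh,(k+1)h)$, $k\ge1$, the value $\hat H(s_n^-)$ does not
depend on $s$ and is $\mathcal F_{(k-1)h}$-measurable. Hence only the first
interval contributes to the following expectation:
\begin{equation}\label{frozen}
\Bigl|E\int_0^T\hat H(s_n^-)\cdot q(s)\,ds\Bigr|\le\frac{Ch}{\eps}.
\end{equation}
Put $\rho_n=\sup_{s\le T}|H(s)-H(s_n^-)|$. Since $0\le s-s_n^-\le2h$,
$$|\hat H(s)-\hat H(s_n^-)|\le\rho_n
+\frac C\eps\,1_{[\tau_n,\tau_n+2h]}(s).$$
Together with \eqref{frozen} and the Cauchy--Schwarz inequality on
$\Omega\times[0,T]$, this gives
$$\Bigl|E\int_0^{\tau_n}H\cdot q\,ds\Bigr|
\le C\,(E\rho_n^2)^{1/2}+\frac{C\sqrt h}{\eps}.$$

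It remains to see that $E\rho_n^2\to0$. By Lemma~\ref{inc} and
\eqref{small},
$$|X^n(s)-X^n(s_n^-)|+|Y(s)-Y(s_n^-)|\le C(h+w_n),\qquad s\le T,$$
and the paths of $X$ are uniformly continuous on $[0,T]$. Moreover $H$ is a
bounded Lipschitz function of $(X,Y,X^n)$, and this function does not
depend on $n$. So $\rho_n\to0$ almost surely, and bounded convergence
applies.
\end{proof}

\begin{proof}[\bf Completion of the proof of Theorem \ref{main}]
Fix $\delta>0$ and $\eps\in(0,1]$, and let
$$\tau_n=T\wedge\inf\{t\ge0:\ |Z(t)|\ge\delta\ \text{ or }\
|U(t)|\ge\kappa\eps^2\}.$$
Both $Z$ and $U$ are continuous, adapted and start at $0$, so $\tau_n$ is a
stopping time and Lemma~\ref{sign} applies on $[0,\tau_n]$. Since $\phi$ is
bounded, \eqref{ito} gives
$$\psi(Z(\tau_n))\le C+M(\tau_n)+\int_0^{\tau_n}H\cdot q\,ds .$$
Taking expectations and using Lemma~\ref{avg}, we obtain
$$\limsup_{n\to\infty}E\,\psi(Z(\tau_n))\le C .$$
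If $w_n<\kappa\eps^2$ and $\sup_{t\le T}|Z(t)|\ge\delta$, then
$|Z(\tau_n)|=\delta$. As $\psi\ge0$ and $P(w_n\ge\kappa\eps^2)\to0$,
Markov's inequality shows that
$$\limsup_{n\to\infty}P\Bigl(\sup_{t\le T}|Z(t)|\ge\delta\Bigr)
\le\frac{C}{\log(1+\delta^2/\eps^2)} .$$
Neither $Z$ nor $C$ depends on $\eps$. Letting $\eps\downarrow0$, we
conclude that $\sup_{t\le T}|Z(t)|\to0$ in probability. Finally
$|X-X^n|\le|Z|+Cw_n$ on $[0,T]$ by \eqref{small}, which proves
\eqref{goal}.
\end{proof}

\begin{remark}\label{rem}
The theorem also holds for the solution $\tilde X^n$ of \eqref{ode} driven
by the undelayed interpolation $t\mapsto W^n(t+h)$. Indeed, the process
$\tilde X^n((t-h)\vee0)$ is adapted, and it solves \eqref{ode} with the
drift $b$ switched off on $[0,h]$. Use it in place of $X^n$ above. The only
change is an extra term in \eqref{ito}, of size at most $Ch/\eps$ for
$t\le\tau_n$, which vanishes as $n\to\infty$. So this process converges to
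$X$ in probability, uniformly on $[0,T+1]$, and the uniform continuity of
$X$ removes the shift.
\end{remark}

\end{document}
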